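\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Inextendibility and regularity of exponential wormhole metrics without spatial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We enlarge the exponential wormhole metrics of Nath and Sarma to a class with any number of centres and with direction-dependent exponents. We prove that no member of this class can be extended, even as a Lorentzian manifold with a merely continuous metric. The class contains the multi-centre phantom scalar solutions with positive masses, which are geodesically incomplete although their curvature invariants vanish at the centres. The proof rests on a general criterion that needs neither field equations nor spatial symmetry: a globally hyperbolic static spacetime has no continuous extension if the collision energy of photons sent from a compact region tends to zero at its ends. For exponential metrics this holds when the Hessian of the logarithm of the refractive index is $o$ of its squared gradient, and an explicit example shows that $o$ cannot be replaced by $O$. For constant coefficients we also give a necessary and sufficient condition for geodesic completeness. It corrects the claim that the original class is free of singularities, and it yields complete wormholes with any number of mouths.
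\end{abstract}

\section{Introduction}

A traversable wormhole joins distant regions through a throat that can be crossed in both directions \cite{MT,HV}. Candidate metrics are usually tested by locating a surface of minimal area and checking that $g_{tt}$ does not vanish and that the curvature invariants are finite. A metric can pass these tests while a freely falling traveller still reaches its edge in finite proper time. One must then ask whether the spacetime continues beyond that edge.

The first regular examples were the phantom scalar solutions of Ellis and Bronnikov \cite{Ellis,Bronnikov}. The same theory admits the exponential metric of Papapetrou and Yilmaz \cite{Papapetrou,Yilmaz} and its multi-centre form \cite{Gibbons,GV},
\begin{equation}\label{exp}
ds^2=-e^{-2U}dt^2+e^{2U}|dx|^2,\qquad U=\sum_{i=1}^n\frac{m_i}{|x-a_i|},\qquad m_i>0 .
\end{equation}
For one centre, Boonserm, Ngampitipan, Simpson and Visser \cite{BNSV} interpreted it as a traversable wormhole with throat at $r=m$. Mart\'inez and Nozawa \cite{MN} then showed that $r=0$ lies at finite affine distance and is a parallelly propagated (p.p.) curvature singularity. Nath and Sarma \cite{NS} added integer powers of $r$ to the two exponents, and proposed the resulting metrics as a class of wormholes with no singularity of any kind.

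A p.p.\ singularity forbids a twice differentiable extension. It does not forbid a continuous ($C^0$) one, as the weak null singularities inside black holes illustrate \cite{CS}. Sbierski proved that the Schwarzschild spacetime is $C^0$-inextendible \cite{S1,S2}, and timelike complete spacetimes have the same property \cite{GLS,MS}. Recent work treats warped spacelike singularities \cite{Mosani,Gunara}, and the Vaidya and Kerr spacetimes \cite{MSS,Kerr}. Of these, \cite{Gunara} needs no symmetry of the fibre. To our knowledge none of these results covers Eq.~(\ref{exp}). That metric is incomplete, its scalar invariants tend to zero at the centres, and for centres in general position it has no spatial symmetry.

In this work we prove a criterion for the $C^0$-inextendibility of static spacetimes, stated in terms of colliding photons (Theorem~\ref{T1}). We verify it for a class of exponential metrics that contains Eq.~(\ref{exp}) and all the explicit families of \cite{NS} (Theorem~\ref{T2}). We find exactly which members with constant coefficients are geodesically complete (Theorem~\ref{T3}). We also show that a change of the lapse which vanishes faster than every power of $r$ can make the exponential metric smoothly extendible (Theorem~\ref{T4}). Closeness to a spherical metric near each centre is therefore not enough to decide the question.

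The metrics are constructed in Sec.~2. The general criterion is derived in Sec.~3, and it is checked by means of the effective refractive index in Sec.~4. Completeness is treated in Sec.~5 and the extendible example in Sec.~6. Sec.~7 discusses the results.

\section{Construction of the exponential wormhole metrics}

All our examples have the isotropic form
\begin{equation}\label{metric}
ds^2=-e^{-2\Phi(x)}dt^2+e^{2\Psi(x)}|dx|^2
\end{equation}
on $\mathbb R\times S$, where $S\subset\mathbb R^d$ is open and connected and $\Phi,\Psi$ are smooth. We put
\begin{equation}
w=\Psi+\Phi,\qquad D=\Psi-\Phi .
\end{equation}
The effective refractive index is $e^w$, and $e^D|dx|$ is the element of affine length along a light ray. The symbols $\nabla$ and $|\cdot|$ without subscript are Euclidean.

\subsection{One centre}

Let $S=\mathbb R^3\setminus\{0\}$, and let $\Phi$ and $\Psi$ be Laurent polynomials in $r=|x|$. We require the lapse to be bounded and the spheres to flare out on both sides:
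\begin{equation}\label{one}
\inf\Phi>-\infty,\qquad R:=re^{\Psi}\to\infty\quad\text{as } r\to0\text{ and as } r\to\infty .
\end{equation}
The minimum of the areal radius $R$ is a throat. Up to positive coefficients, the explicit families of \cite{NS} are
\begin{equation}\label{NSfam}
\Phi=\frac mr+\sum_{l\in I}(\alpha r)^l,\qquad \Psi=\frac mr+\sum_{k\in J}(\alpha r)^k,\qquad m,\alpha>0,
\end{equation}
where $I$ and $J$ are finite lists of integers. They all satisfy Eq.~(\ref{one}).

\subsection{Several centres}

Now let $S=\mathbb R^3\setminus\{a_1,\dots,a_n\}$, $r_i=|x-a_i|$ and $\omega_i=(x-a_i)/r_i$. We take
\begin{equation}\label{many}
\Phi=\sum_{i=1}^n\sum_{k=1}^{p_i}\frac{\phi_{ik}(\omega_i)}{r_i^k},\qquad
\Psi=\sum_{i=1}^n\sum_{k=1}^{q_i}\frac{\psi_{ik}(\omega_i)}{r_i^k}.
\end{equation}
Here $p_i,q_i\ge1$, the coefficients are smooth functions on the unit sphere, and the leading ones $\phi_{ip_i}$ and $\psi_{iq_i}$ are positive. Eq.~(\ref{exp}) is the simplest case.

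These metrics have the usual features of a wormhole, although we shall not need this. The sphere $r_i=\text{const}$ has mean curvature $2e^{-\Psi}(1/r_i+\partial_{r_i}\Psi)$, which is negative for small $r_i$ and positive for large $r_i$. With such spheres as barriers, area minimisation \cite{Simon} gives a smooth throat in the homology class of each small sphere. For constant coefficients, the radial null vector $k$ of unit local energy has $e^{2\Psi}R_{ab}k^ak^b\sim-2\,\partial_{r_i}\Phi\,\partial_{r_i}\Psi<0$ as $r_i\to0$, so the null energy condition is violated. In the static orthonormal frame the Riemann tensor is $e^{-2\Psi}$ times a polynomial in derivatives of $\Phi$ and $\Psi$. Hence its polynomial invariants tend to zero at every centre.

\subsection{General form}\label{general}

Let $d\ge2$. By an end we mean a closed noncompact set $Z\subset S$ with compact boundary in $S$. Limits at an end are taken as $x\in Z$ leaves every compact subset of $S$. We call Eq.~(\ref{metric}) a \emph{generalised exponential metric} if $S$ is the union of a compact set and finitely many disjoint ends, each of one of the following kinds.

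\medskip\noindent\textbf{Exponential end.} Here $\nabla w\ne0$, $w\to+\infty$, and for some $\kappa\in(0,1]$
\begin{equation}\label{hess}
\liminf\frac{\Psi}{w^\kappa}>0,\qquad |\nabla^2w|=o\big(w^{\kappa-1}|\nabla w|^2\big).
\end{equation}

\noindent\textbf{Flat end.} Here $Z=\{r\ge r_0\}$, the functions $\Phi$ and $\Psi$ are bounded, and $r|\nabla w|\to0$.

\medskip\noindent\textbf{Spherical end.} Here $Z=\{0<r\le r_0\}$ or $Z=\{r\ge r_0\}$, the functions $\Phi$ and $\Psi$ depend only on $r$, $\Phi$ is bounded below, and $R\to\infty$.

\medskip
The metrics of Eq.~(\ref{one}) have two spherical ends. Those of Eq.~(\ref{many}) have a flat end at infinity. Near $a_i$, with $k=\max(p_i,q_i)$, they satisfy
\begin{equation}\label{poles}
w\asymp r_i^{-k},\qquad |\nabla w|\asymp r_i^{-k-1},\qquad |\nabla^2w|=O(r_i^{-k-2}),\qquad \Psi\asymp w^{q_i/k},
\end{equation}
where $\asymp$ means that the ratio lies between positive constants. Thus $|\nabla^2w|=O(w^{-1}|\nabla w|^2)$, and each centre is an exponential end with $\kappa=q_i/k$. The same count covers the higher-dimensional version of Eq.~(\ref{exp}) in \cite{MN}. An end need not surround a point: $\Phi=\Psi=m/\mathrm{dist}(x,\Gamma)$ gives an exponential end around a smooth embedded closed curve $\Gamma$.

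\section{Light rays and continuous extensions}

A $C^0$ extension of a spacetime $(M,g)$ is a smooth isometric embedding of $M$ as a proper subset of a connected manifold of the same dimension with a continuous Lorentzian metric. In this section $M=\mathbb R\times S$ is any smooth static spacetime
\begin{equation}\label{static}
g=-N^2dt^2+h=N^2(-dt^2+\bar g),\qquad N>0,
\end{equation}
where $S$ is a connected manifold of dimension $d\ge2$ and the optical metric $\bar g$ is complete. We write points as $y=(t(y),x(y))$, and denote optical distance by $\bar d$. Causal curves obey $|dx|_{\bar g}\le|dt|$. So $t$ runs over all of $\mathbb R$ on each inextendible causal curve, and $M$ is globally hyperbolic.

\subsection{Collision energy}

Null geodesics project to geodesics of $\bar g$, which we call rays. A ray with unit tangent $\dot x$ has momentum $P=\bar g(\dot x,\cdot)$, and $k=-dt+P$ is the momentum of a photon of unit Killing energy. Two such photons at one event have squared centre-of-mass energy
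\begin{equation}
-2g^{-1}(k,k')=|P-P'|_h^2 .
\end{equation}
For a compact set $K\subset S$ we define
\begin{equation}\label{EK}
\mathcal E_K(x)=\sup|P-P'|_h ,
\end{equation}
where $P$ and $P'$ are the momenta at $x$ of any two rays that start in $K$ and end at $x$. We assume that
\begin{equation}\label{cold}
\text{for every compact }K,\quad \mathcal E_K(x)\to0\ \text{ as $x$ leaves every compact subset of }S .
\end{equation}

We now suppose that $M$ has a $C^0$ extension and derive a contradiction. The idea is that, by Eq.~(\ref{cold}), the retarded times of two static observers differ almost by a constant near the boundary. This is impossible in a chart whose light cones are nearly Minkowskian.

\subsection{The boundary chart}

We use the following result of Sbierski (\cite[Lemma 2.17]{S1} and \cite[Proposition 2.2]{S2}; see also \cite{GL}). Suppose that a globally hyperbolic spacetime $M$ has a $C^0$ extension, and let $\delta>0$. Then the extension has a chart $(\tau,\xi)\in(-\epsilon_0,\epsilon_0)\times(-\epsilon_1,\epsilon_1)^d$ in which the metric components differ from those of Minkowski space by less than $\delta$. Moreover, there is a Lipschitz function $f$ with values in $(-\epsilon_0,\epsilon_0)$ such that
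\begin{equation}
\Omega:=\{\tau<f(\xi)\}\subset M,\qquad \{\tau=f(\xi)\}\subset\partial M .
\end{equation}

We take $\delta$ so small that every nonzero vector $X=(X^\tau,X^\xi)$ in the chart satisfies
\begin{equation}\label{cones}
\begin{gathered}
X\text{ causal}\ \Rightarrow\ |X^\xi|\le2|X^\tau|,\qquad
|X^\xi|\le\tfrac12|X^\tau|\ \Rightarrow\ X\text{ timelike},\\
|g(X,X)|\le4|X|^2 .
\end{gathered}
\end{equation}
After replacing $t$ by $-t$ if necessary, $\partial_\tau$ is future directed on the connected set $\Omega$. By Rademacher's theorem we can move the origin so that $f(0)=0$ and $f$ is differentiable at $0$. Since $d\ge2$, there is a unit vector $e$ with $df_0(e)=0$.

Choose $a>0$ so that the compact set $B=\{|\tau|\le a,\ |\xi|\le5a\}$ lies in the chart. The graph of $f$ is disjoint from $M$. Hence
\begin{equation}\label{closed}
\Omega\text{ is open in }M,\qquad \Omega\cap B\text{ is closed in }M .
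\end{equation}
From now on $\le$ and $\ll$ denote the causal and chronological relations \emph{within} the smooth spacetime $\Omega$. We use three standard facts \cite{ONeill}: the relation $\ll$ is open; $y\ll y'\le y''$ implies $y\ll y''$; and a causal curve whose endpoints are not related by $\ll$ is a null geodesic.

\subsection{Retarded times}

Call $q\in\Omega$ a source if $-a\le\tau(q)<0$ and $|\xi(q)|\le a$. By Eqs.~(\ref{cones}) and (\ref{closed}), a future causal curve of $M$ that starts at a source stays in $\Omega\cap B$ until $\tau$ reaches $a$, and its length up to that moment is bounded. The static worldline
\[
q_s=(t(q)+s,\,x(q)),\qquad s\ge0,
\]
has infinite length. It therefore reaches $\tau=a$, inside $\Omega$, at a finite value $s=s_q$. For $y$ in $\Omega_a=\Omega\cap\{\tau<a\}$ we define
\begin{equation}
u_q(y)=\sup\{s\in[0,s_q]:\ q_s\le y\},
\end{equation}
with $u_q(y)=0$ if the set is empty.

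This function is continuous. Suppose that $q_{s_j}\le y_j$, with $s_j\to s$ and $y_j\to y\in\Omega_a$. Parametrised by $t$, the connecting curves project to $1$-Lipschitz curves in $(S,\bar g)$, so a subsequence converges to a causal curve. The limit lies in the closed set $\Omega\cap B$, and hence $q_s\le y$. Thus a positive supremum is attained and $u_q$ is upper semicontinuous. Also $u_q<s_q$, because $\tau(y)<a$. The first two standard facts now give
\begin{equation}\label{iff}
u_q(y)>s\iff q_s\ll y\qquad(0\le s<s_q),
\end{equation}
so $u_q$ is also lower semicontinuous.

Next we find its derivative. Let $u=u_q(y)>0$, with $y$ not on the segment $\{q_s:0\le s\le s_q\}$. By Eq.~(\ref{iff}), the causal curve from $q_u$ to $y$ is a null geodesic. Let $P_q$ be the final momentum of its ray, and let $z$ be a point of the geodesic shortly before $y$. The function
\[
s(y')=t(y')-t(z)-\bar d\big(x(z),x(y')\big)
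\]
is smooth near $y$, vanishes at $y$, and has differential $dt-P_q$ there. Translate the arc from $q_u$ to $z$ by the time $s(y')$, and continue it along the null lift of the shortest ray from $x(z)$ to $x(y')$. This causal curve ends at $y'$, and it lies in $\Omega$ when $y'$ is close to $y$. Therefore
\begin{equation}
u_q(y')\ge u_q(y)+s(y') .
\end{equation}
A continuous function of one variable is Lipschitz if at every point it is touched from below by a differentiable function, and the slopes at the points of contact are uniformly bounded. Where its derivative exists, it equals that slope. So, along any smooth curve in $\{u_q>0\}$ that avoids the segment, $u_q$ is locally Lipschitz and
\begin{equation}\label{du}
\dot u_q=\dot t-P_q(\dot x),\qquad |\dot u_q|\le|\dot t|+|\dot x|_{\bar g}\qquad\text{almost everywhere}.
\end{equation}
At each point $P_q$ is the momentum of some ray that starts at $x(q)$.

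\subsection{Comparison of two observers}

Since $df_0(e)=0$, we can choose $0<b<a/10$ with $|f(\lambda e)|<b/10$ for all $|\lambda|\le b$. In the coordinates $(\tau,\xi)$ define
\[
o=(-a,0),\qquad q^\lambda=(-b/5,\lambda e),\qquad p^\lambda=(-b/10,\lambda e),\qquad|\lambda|\le b .
\]
The points $o$ and $q^\lambda$ are sources, and their projections form a compact set $K\subset S$. The straight segments from $o$ and from $q^\lambda$ to $p^\lambda$ are timelike and lie in $\Omega$. By compactness there is $\beta>0$ such that, for all $\lambda$, this remains true when the starting points move a time at most $\beta$ along their static worldlines.

The vertical line from $p^\lambda$ to the graph of $f$ is timelike and future inextendible in $M$. For large $c$ it therefore crosses $\{t=c\}$ transversally at one point $y_c(\lambda)$, which depends smoothly on $\lambda$. The curve $y_c$ is spacelike, so Eq.~(\ref{cones}) gives $|d\tau/d\lambda|<2$ on it. In summary,
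\begin{equation}\label{yc}
|\tau(y_c)|<\frac b{10},\qquad \Big|\frac{dx(y_c)}{d\lambda}\Big|_h\le5,\qquad
u_o(y_c(\lambda))\ge\beta,\qquad u_{q^\lambda}(y_c(\lambda))\ge\beta .
\end{equation}
The second inequality is the bound on spacelike lengths in a chart that underlies the arguments of \cite{S1,S2}.

We claim that $x(y_c(\lambda))$ leaves every compact subset of $S$ as $c\to\infty$, uniformly in $\lambda$. Otherwise there are points $y_j=y_{c_j}(\lambda_j)$ with $c_j\to\infty$ whose projections $x_j$ stay in a compact set. Consider the truncated cones
\[
C_j=\{(t,x):\ \bar d(x,x_j)<c_j-t<\beta/4\}.
\]
Each point of $C_j$ is reached from $y_j$ by a smooth past timelike curve of duration less than $\beta/4$. For large $j$ this curve avoids the segment $\{o_s:0\le s\le s_o\}$. As long as it stays in the open set $\{y\in\Omega_a:u_o>0\}$, Eqs.~(\ref{du}) and (\ref{yc}) confine it to the subset where $u_o\ge\beta/2$ and $\tau\le b/10$. That subset lies in $B$ and is closed in $M$, so the curve never leaves it. Hence $C_j\subset B$. The volumes of the $C_j$ have a positive lower bound, since $g$ is static and the $x_j$ stay in a compact set. Infinitely many of the $C_j$ are pairwise disjoint, whereas $B$ has finite volume. This proves the claim.

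By the claim and Eq.~(\ref{cold}), we can fix $c$ so large that the projection of $y_c$ avoids $K$ and $\mathcal E_K\le\beta/(20b)$ on it. Let $\lambda_0$ minimise $u_o(y_c(\lambda))$ on $[-b,b]$, and put $q=q^{\lambda_0}$. We regard $u_q$ and $u_o$ as functions of $\lambda$. On the largest interval containing $\lambda_0$ on which $u_q>0$, Eqs.~(\ref{du}) and (\ref{yc}) give, almost everywhere,
\[
\Big|\frac d{d\lambda}(u_q-u_o)\Big|\le5\,|P_q-P_o|_h\le\frac{\beta}{4b}.
\]
On this interval, therefore,
\begin{equation}
u_q(\lambda)\ge u_q(\lambda_0)+\big[u_o(\lambda)-u_o(\lambda_0)\big]-\frac\beta2\ge\frac\beta2 .
\end{equation}
By continuity the interval is all of $[-b,b]$, and so $q\ll y_c(b)$ and $q\ll y_c(-b)$. One of these two points is separated from $q$ by $|\Delta\xi|\ge b$, while $\Delta\tau<3b/10$ for both. This contradicts Eq.~(\ref{cones}). We have proved the following.

\begin{theorem}\label{T1}
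Let $(M,g)$ be a static spacetime of the form (\ref{static}), with $\dim S\ge2$ and complete optical metric. If Eq.~(\ref{cold}) holds, then $(M,g)$ has no $C^0$ extension.
\end{theorem}

\section{Effective refractive index}\label{index}

For Eq.~(\ref{metric}) the optical metric is $e^{2w}|dx|^2$. Let $s$ be Euclidean arc length along a ray, and let $T=dx/ds$. The ray equation and the collision energy of two rays are
\begin{equation}\label{ray}
\frac{dT}{ds}=\nabla w-(T\cdot\nabla w)T,\qquad |P_1-P_2|_h=e^{w-\Psi}|T_1-T_2| .
\end{equation}
Fix a compact set $K$. For each kind of end we show that $\mathcal E_K\to0$, and that curves escaping through the end have infinite optical length.

\medskip\noindent\textbf{Case 1: exponential end.} Fix $0<\epsilon\le1/8$, to be restricted below, and put
\[
\eta(w)=\epsilon w^{\kappa-1},\qquad \ell=1/|\nabla w|,\qquad \nu=\ell\,\nabla w .
\]
Choose $w_0\ge16$ so large that $Z_0=Z\cap\{w\ge w_0\}$ avoids $K$ and the boundary of $Z$, and that $|\nabla^2w|\le\eta|\nabla w|^2$ on $Z_0$ in operator norm. The parts of $Z_0$ on which $w\le\text{const}$ are compact. On $Z_0$ we have
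\begin{equation}\label{slow}
|\nabla\ell|\le\eta\le\epsilon,\qquad |\nabla\nu|\le\eta/\ell .
\end{equation}
Each point of $Z_0$ is joined to the compact level $w=w_0$ by a gradient line of $w$, on which $|d\log\ell/dw|\le\epsilon$. So $\ell\ge\text{const}\cdot e^{-\epsilon w}$. An escaping curve has optical length at least $\int e^w\ell\,|dw|$, which is infinite.

We first follow a single ray, from its last entry into $Z_0$. Put $\mu=T\cdot\nu$ and $\sigma=\sqrt{1-\mu^2}$. Derivatives of $\nu$ are orthogonal to $\nu$, so Eqs.~(\ref{ray}) and (\ref{slow}) give
\begin{equation}\label{align0}
\ell\,\frac{d\mu}{ds}\ge\sigma^2-\eta\sigma .
\end{equation}
At entry $\mu\ge0$, and the right side is positive when $\mu=0$. Hence $\mu>0$ afterwards, and we may use $w$ as the parameter. With a prime for $d/dw$,
\begin{equation}\label{system}
x'=\frac{\ell\,T}{\mu},\qquad T'=\frac{\nu}{\mu}-T,\qquad (\sigma^2)'\le-2\sigma^2+2\eta\sigma\le\eta^2-\sigma^2 .
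\end{equation}
Since $(\eta^2)'\ge-\eta^2/2$, it follows that
\begin{equation}\label{align1}
(\sigma^2-2\eta^2)'\le-(\sigma^2-2\eta^2),
\end{equation}
and so $\sigma^2\le2\eta^2+e^{w_0-w}$. There is therefore $w_1\ge w_0+9$, the same for all rays, beyond which $\sigma^2\le3\eta^2$. As $|T-\nu|^2=2\sigma^2/(1+\mu)$, we obtain
\begin{equation}\label{align}
|T-\nu|\le2\eta,\qquad \mu=1-\tfrac12|T-\nu|^2\ge1-2\eta^2\qquad(w\ge w_1).
\end{equation}

Now take two rays from $K$ that meet with different tangents at a level $w_2>w_1$. We compare them at equal values of $w\in[w_1,w_2]$, using
\[
\Theta=|T_1-T_2|,\qquad A=|x_1-x_2|/\ell_1 .
\]
Suppose that $A\le2\Theta$ at some value of $w$, so that $A\le4$. Follow the straight segment from $x_1$ to $x_2$. While it remains in $Z_0$, Eq.~(\ref{slow}) gives $\ell\ge\ell_1/2$, so $w$ changes by at most $8$. The whole segment therefore lies in $Z_0$, and $\eta$ at most doubles on it. Eqs.~(\ref{slow}) and (\ref{align}) then give
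\begin{equation}
\begin{gathered}
|\ell_1-\ell_2|\le4\eta\Theta\ell_1,\qquad |\nu_1-\nu_2|\le8\eta\Theta,\\
|\mu_1-\mu_2|\le2\eta\big(\Theta+|\nu_1-\nu_2|\big)\le4\eta\Theta .
\end{gathered}
\end{equation}
We subtract the two copies of Eq.~(\ref{system}) and use $|\ell_1'|\le2\eta\ell_1$. With an absolute constant $C$, we find almost everywhere on the set where $A\le2\Theta$ that
\begin{equation}\label{two}
\Theta'\le-(1-C\eta)\Theta,\qquad |A'|\le(1+C\eta)\Theta .
\end{equation}
If $C\epsilon\le1/3$, this implies $(2\Theta-A)'\le0$ there. At $w_2$ we have $2\Theta-A=2\Theta>0$. Going backwards, $2\Theta-A$ stays positive, so Eq.~(\ref{two}) holds throughout $[w_1,w_2]$. Integrating its first inequality from $\Theta(w_1)\le2$ and using Eq.~(\ref{ray}), we arrive at
\begin{equation}
\mathcal E_K\le2e^{w_1}\exp\Big(\frac{C\epsilon}{\kappa}\,w^\kappa-\Psi\Big)\qquad(w>w_1).
\end{equation}
This tends to zero once $\epsilon$ is chosen with $C\epsilon/\kappa<\liminf\Psi/w^\kappa$.

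\medskip\noindent\textbf{Case 2: flat end.} Escaping curves have infinite optical length because $w$ is bounded. Given $0<\epsilon\le1/8$, we have $r|\nabla w|\le\epsilon$ outside a large ball containing $K$. Put $\mu=T\cdot x/r$. Eq.~(\ref{ray}) gives $r\,d\mu/ds\ge\sigma^2-\epsilon\sigma$. This is Eq.~(\ref{align0}) with $\ell=r$ and $\eta=\epsilon$. The same argument, with $\log r$ as the parameter, gives $|T-x/r|\le2\epsilon$ at large $r$ for all rays from $K$. Thus $\limsup\mathcal E_K\le4\epsilon\sup_Ze^{\Phi}$, and $\epsilon$ is arbitrary.

\medskip\noindent\textbf{Case 3: spherical end.} Here $re^w=Re^\Phi\to\infty$, so $\int e^wdr$ diverges. A ray from $K$ has conserved angular momentum $L\le L_K$, for a constant $L_K$. Where $re^w>L_K$ it has no turning point, so far inside the end it moves towards the end. The tangential and radial parts of its momentum have $h$-norms $L/R$ and $(e^{2\Phi}-L^2/R^2)^{1/2}$. For two such rays the tangential parts differ by at most $2L_K/R$, and the radial parts by at most $L_K/R$. Hence
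\begin{equation}\label{sph}
\mathcal E_K\le3L_K/R\to0 .
\end{equation}

A curve that leaves every compact subset of $S$ eventually stays in one end, so the optical metric is complete. Theorem~\ref{T1} now gives our main result.

\begin{theorem}\label{T2}
No generalised exponential metric, as defined in Sec.~\ref{general}, has a $C^0$ extension. In particular this holds for every metric of Eq.~(\ref{one}) or Eq.~(\ref{many}), and for Eq.~(\ref{exp}) with arbitrary positions and positive masses.
\end{theorem}

\section{Geodesic completeness and singularity}

We now decide which of the metrics in Eqs.~(\ref{one}) and (\ref{many}) are regular. In both families the lapse $N=e^{-\Phi}$ is bounded. Along a geodesic with affine parameter $\lambda$, the quantities $E=N^2\dot t$ and $\theta=g(\dot y,\dot y)\in\{-1,0,1\}$ are constant, and
\begin{equation}\label{speed}
e^{2D}|\dot x|^2=E^2+\theta N^2 .
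\end{equation}
For Eq.~(\ref{many}) we assume in this section that, at each centre where $D$ has a pole, its leading coefficient has no zero on the sphere. This is automatic for constant coefficients. Near each centre, either $D\ge c/r_i$ for some $c>0$, or $D$ is bounded above. At infinity, either $D$ is bounded below, or $D\le-cr$. The last possibility occurs only for Eq.~(\ref{one}), where we count $r=0$ as the centre.

\medskip\noindent\textbf{Case 1.} Suppose that $D\ge c/r_i$ near every centre and that $D$ is bounded below at infinity. Then $e^{2D}|dx|^2$ is a complete metric on $S$, and the right side of Eq.~(\ref{speed}) is bounded. On a finite interval of $\lambda$, the point $x$ therefore stays in a compact set, and $\dot x$ and $\dot t$ stay bounded. Every geodesic is complete. This is the standard argument for static metrics; see \cite{Sanchez} for a survey.

\medskip\noindent\textbf{Case 2.} For Eq.~(\ref{one}), suppose that $D$ is bounded above near $r=0$, or that $D\le-cr$ at infinity. Then $\int e^Ddr$ converges at that end. By Eq.~(\ref{speed}), radial null and timelike geodesics with $E^2>2\sup N^2$ reach it at finite $\lambda$.

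\medskip\noindent\textbf{Case 3.} For Eq.~(\ref{many}), suppose that $D$ is bounded above near $a_i$. Take $\theta\in\{-1,0\}$ and $E^2>2\sup N^2$. By the Jacobi principle, the spatial path of the geodesic obeys the ray equation with $w$ replaced by
\[
\hat w=w+\tfrac12\log\big(1+\theta N^2/E^2\big).
\]
The added term and its derivatives vanish faster than any power of $r_i$, so Eq.~(\ref{poles}) holds for $\hat w$. Start the path close to $a_i$ in the direction of $\nabla\hat w$. Eq.~(\ref{align1}) shows that $\sigma^2\le2\eta^2$, and hence $\mu\ge1/2$, from then on. By Eq.~(\ref{poles}), $\ell=O(\hat w^{-1-1/k})$, so the Euclidean length $\int(\ell/\mu)\,d\hat w$ of the whole forward path is finite. By Eq.~(\ref{speed}) its affine length is finite as well.

\medskip
Together with Theorem~\ref{T2}, these cases give the following classification.

\begin{theorem}\label{T3}
Consider a metric of Eq.~(\ref{one}), or a metric of Eq.~(\ref{many}) satisfying the assumption above. It is geodesically complete if and only if $\Psi-\Phi\to+\infty$ at every centre and $\Psi-\Phi$ is bounded below at infinity. Otherwise it has incomplete null and timelike geodesics, and no $C^0$ extension in which to continue them.
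\end{theorem}

For Eq.~(\ref{NSfam}) the condition can be read off from the exponents. First cancel the entries common to $I$ and $J$. The metric is complete exactly when a negative entry remains, the lowest remaining entry belongs to $J$, and the highest remaining entry, if positive, also belongs to $J$.

This contradicts the regularity claimed in \cite{NS}. Every metric with $J=(1)$ is singular, and so is each numbered case in Sec.~2 of that paper. These are p.p.\ singularities of the kind found in \cite{MN}. Indeed, a radial null geodesic has $R_{ab}k^ak^b=-2\ddot R/R$, and $R$ could not diverge at finite $\lambda$ if this were bounded. The test in \cite{NS} misses them because its null frame is not parallel: the $t$-component of the covector taken there as the tangent is not constant.

Some members of the class are regular, for example $I=(0,0)$, $J=(-1,-1)$. Theorem~\ref{T3} also gives complete wormholes with any number of mouths at arbitrary positions,
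\begin{equation}\label{regular}
\Phi=\sum_i\frac{m_i}{r_i},\qquad \Psi=\sum_i\Big(\frac{m_i}{r_i}+\frac{b_i}{r_i^2}\Big),\qquad m_i,b_i>0 .
\end{equation}
These have the same $g_{tt}$ as Eq.~(\ref{exp}), and their spatial metric differs from it by $O(r^{-2})$ at infinity. As in \cite{NS}, their stress tensor is defined by the Einstein equations.

\section{Sharpness of the Hessian condition}

We now alter the lapse of the one-centre exponential metric inside a thin tube, so as to create a regular horizon. The construction is modelled on the extension of the Curzon metric along its axis by Scott and Szekeres \cite{SS}.

Write $x=(x^1,x^2,z)$ and $\varrho^2=(x^1)^2+(x^2)^2$. On $z>0$ define
\begin{equation}
X^A=x^Ae^{m/z}\quad(A=1,2),\qquad \zeta=\big(z^3+\tfrac32m\varrho^2\big)^{1/3}.
\end{equation}
At fixed $X$, the function $\zeta$ increases from $0$ to $\infty$ with positive $z$-derivative, so these are coordinates on the half-space. Since $\nabla\zeta=\zeta^{-2}(mx^1,mx^2,z^2)$, we have $\nabla X^A\cdot\nabla\zeta=0$. Let $\chi(X,\zeta)$ be a smooth function on $\mathbb R^3$ that equals $1$ when $|X|\le1$ and $\zeta\le1$, and vanishes when $|X|\ge2$ or $\zeta\ge2$. We set
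\begin{equation}\label{example}
\Psi=\frac mr,\qquad \Phi=\frac mr+\chi F,\qquad F=\frac{2m}\zeta-\frac{2m}r+\log|\nabla\zeta| .
\end{equation}
On the support of $\chi$ we have $\varrho\le2e^{-m/z}$, so $\chi F$ extends by zero to a smooth function on $\mathbb R^3\setminus\{0\}$.

To estimate it, put $\gamma=\varrho^2/z^4$. Then
\begin{equation}\label{gamma}
r=z(1+z^2\gamma)^{1/2},\qquad \zeta=z\big(1+\tfrac32mz\gamma\big)^{1/3},\qquad
|\nabla\zeta|=\frac{(1+m^2\gamma)^{1/2}}{(1+\frac32mz\gamma)^{2/3}} .
\end{equation}
So $F=\gamma\,G(z,\gamma)$, where $G$ is smooth for $z,\gamma\ge0$. On the support of $\chi$, for $j=0,1,2$, we have $|\nabla^j\gamma|=O(z^{-4}e^{(j-2)m/z})$ and $|\nabla^j\chi|=O(e^{jm/z})$. Hence
\begin{equation}
|\nabla^j(\chi F)|=O\big(z^{-4}e^{(j-2)m/z}\big),\qquad j=0,1,2 .
\end{equation}
The perturbation and its gradient vanish faster than any power of $r$. Also $\Psi/w\to1/2$, $|\nabla w|\sim2m/r^2$ and $|\nabla^2w|=O(r^{-4})=O(|\nabla w|^2)$.

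Where $\chi=1$ we have $e^w=e^{2m/\zeta}|\nabla\zeta|$. Define $v$ by $dv=dt+e^{2m/\zeta}d\zeta$. In the coordinates $(v,\zeta,X^A)$ the inverse metric is
\begin{equation}
\begin{gathered}
g^{vv}=g^{vA}=g^{\zeta A}=0,\qquad g^{v\zeta}=e^{2m/\zeta-2m/r}|\nabla\zeta|^2,\qquad g^{\zeta\zeta}=e^{-2m/r}|\nabla\zeta|^2,\\
g^{AB}=e^{2m/z-2m/r}\big(\delta^{AB}+m^2x^Ax^B/z^4\big).
\end{gathered}
\end{equation}
As a function of $(X,z)$, the quantity $\gamma=|X|^2z^{-4}e^{-2m/z}$ vanishes with all derivatives at $z=0$. By Eq.~(\ref{gamma}) the same is true of $\zeta-z$, $g^{v\zeta}-1$, $g^{\zeta\zeta}$ and $g^{AB}-\delta^{AB}$. The metric therefore joins smoothly at $\zeta=0$ to the flat metric $2\,dv\,d\zeta+|dX|^2$ on $\zeta\le0$. We glue the region $\{|X|<1,\ \zeta<1\}$ to the original spacetime along $0<\zeta<1$. The result is Hausdorff, because a sequence with $\zeta\to0$ has no limit in the original spacetime. This proves the following.

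\begin{theorem}\label{T4}
The metric of Eq.~(\ref{example}) has a $C^\infty$ extension. It has a flat end, and its centre satisfies all the conditions for an exponential end with $\kappa=1$, except that $o$ is replaced by $O$ in Eq.~(\ref{hess}).
\end{theorem}

\section{Results and discussion}

The two combinations of the exponents play different roles. The sum $\Psi+\Phi$ governs the light rays, and under Eq.~(\ref{hess}) it excludes every continuous extension, whatever the number and shape of the ends. The difference $\Psi-\Phi$ decides whether an end lies at infinite affine distance. When it diverges to $+\infty$ at each centre of a metric that is flat at infinity, as in Eq.~(\ref{regular}), the wormhole is complete. When it vanishes, as in Eq.~(\ref{exp}), every centre is a singularity across which not even a continuous metric exists. This strengthens the obstruction of \cite{MN} from $C^2$ to $C^0$ and removes its assumption of spherical symmetry. It also replaces the regularity claim of \cite{NS} by an exact criterion.

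The hypotheses leave little room. In Theorem~\ref{T1} a bounded collision energy is not enough, since the estimate $\mathcal E_K\le3L_K/R$ also holds in the Schwarzschild exterior. In Theorem~\ref{T2} the growth of area at the ends is not enough, since Eq.~(\ref{example}) has exactly the spatial geometry of the exponential metric.

We have not treated Laurent exponents with unbounded lapse, nor completeness when the leading coefficient of $\Psi-\Phi$ has zeros. The dynamical stability of the complete wormholes depends on a choice of matter model and is also left open.

\section*{Data availability statement}
The work is analytic, and no data were generated or used.

\end{document}
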